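\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Topology-Independent Bounds on the Field Size of Network Error Correction Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard bounds on the field size of network maximum distance separable (MDS) codes count error patterns, and therefore grow with the network. In this paper, we consider an acyclic network with $N$ sink nodes, largest minimum cut capacity $C$, information rate $w$ and redundancy $\delta=C-w$. We construct a network MDS code over every field with at least $N\binom{C+(N-1)C\binom{C}{2}}{\delta}$ elements. For fixed $C$ this is $O(N^{\delta+1})$, while the rank-metric construction needs $N^{w+\delta}$ elements and applies only to special fields. The proof rests on a new bound for the encoding complexity of multicast: $O(C^3N)$ encoding nodes suffice. This improves the bound $C^3N^2$ of Langberg, Sprintson, and Bruck and has the optimal order in $N$. Conversely, we give networks that need $N^{\Omega(\sqrt{\delta})}$ field elements in every characteristic, and networks with $O(\delta^2)$ sink nodes that need $2^{\delta/4}$ elements in characteristic two. Hence no analogue of Reed--Solomon codes with polynomial field size exists for general networks, and among bounds of the form $(NC)^{\epsilon(\delta)}$ our exponent is optimal up to a factor $O(\log\delta)$.
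\end{abstract}

\begin{IEEEkeywords}
Network coding, network error correction coding, network MDS code, field size, encoding complexity.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{N}{etwork} coding allows a source node to multicast at the smallest of its minimum cut capacities to the sink nodes \cite{ACLY}, and linear codes suffice for this purpose \cite{LYC}. Jaggi \textit{et al.} \cite{Jaggi} constructed such codes over every field with at least $N$ elements, where $N$ is the number of sink nodes. Thus, when channels are error-free, the required field size does not depend on how large the network is.

Yeung and Cai \cite{YC} extended the theory to channels with errors. Zhang \cite{Zhang} and Yang \textit{et al.} \cite{YYN} proved the refined Singleton bound, and the codes attaining it are called network MDS codes. Constructions were given in \cite{Mat,YYN,GFZ}. The main theorem of Guang, Fu, and Zhang \cite{GFZ} states that a field with $\sum_{t}|R_t(\delta_t)|$ elements suffices, where $\delta_t$ is the redundancy of sink node $t$ and $R_t(\delta_t)$ is the set of error patterns of size and rank $\delta_t$. Guang and Yeung \cite{GY} replaced $R_t(\delta_t)$ by its subset $\mA_t(\delta_t)$ of primary patterns. Wei and Schwartz \cite{WS} and Zhou and Fu \cite{ZF} obtained sharper bounds for special topologies, and the latter paper quotes \cite{GY} as the best general bound. The bounds of \cite{GFZ} and \cite{GY} can be arbitrarily large even when $N$ and all minimum cut capacities are fixed.

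Two known methods remove the dependence on the topology. Let $C$ be the largest minimum cut capacity, $w$ the information rate, and $\delta=C-w$. The first method places a Gabidulin code on top of a network code over a subfield \cite{SKK,SK}. It works over the fields of order $q_0^{C}$ with $q_0\geq N$, so it needs at least $N^{w+\delta}$ elements. The second method prunes the network first. Langberg, Sprintson, and Bruck \cite{LSB} proved that $h^3N^2$ encoding nodes suffice for multicast at rate $h$, and El Rouayheb \textit{et al.} \cite{ESS} used this to bound the field size of secure network codes. For error correction, the same idea gives $O(N^{2\delta+1})$ when $C$ is fixed. The lower bound in \cite{LSB} is $\Omega(h^2N)$ encoding nodes. For $h=2$ the order $N$ is known to be correct \cite{FS}, and some other special cases are treated in \cite{XSH}. The general gap was still listed as open in \cite{BHIS}.

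In this paper, we first prove that $(N-1)h\binom h2$ encoding operations suffice outside the source node (Theorem~\ref{thm_merge}). This settles the dependence of the encoding complexity on $N$. We then deduce that network MDS codes exist over every field with
\[
|\mF|\geq N\binom{C+(N-1)C\binom C2}{\delta}.
\]
The full statement (Theorem~\ref{thm_main}) allows any admissible distances at the sink nodes, and its bound is never larger than those of \cite{GFZ} and \cite{GY}. Finally, we ask whether the field size can be linear in $N$, as in the error-free case, or at least polynomial in the size of the network, as for Reed--Solomon codes. Theorems~\ref{thm_lower} and \ref{thm_char} answer both questions in the negative. We do not determine the exact exponent of $N$.

Several ideas come from earlier work. The proof of Theorem~\ref{thm_merge} bounds the number of certain vertices by the dimension of a tensor product. Kratsch and Wahlstr\"om \cite{KW} used this method for cut sparsifiers, and He, Li, and Wahlstr\"om \cite{HLW} combined it with a topological order. Their results do not bound the mergings in a subgraph, and our tensors are different. Choosing the source encoding after the other coefficients follows \cite{YYN}. The second moment step in Theorem~\ref{thm_lower} adapts an argument of Gopi, Guruswami, and Yekhanin \cite{GGY} for maximally recoverable codes.

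The paper has six sections. Section II fixes the notation. Section III bounds the number of mergings. Section IV proves the upper bound on the field size and gives the algorithm. Section V is devoted to lower bounds, and Section VI states what remains open.

\section{Basic Notation and Definitions}

Let $D$ be a finite acyclic digraph with a weight $k_{u,v}$ from a field on each arc $(u,v)$. We write $P(x,y)$ for the sum, over all paths from $x$ to $y$, of the products of their weights, with $P(x,x)=1$. Thus
\begin{equation}\label{eq_rec}
P(x,v)=\sum_{(u,v)\in D}k_{u,v}P(x,u)\qquad(v\neq x).
\end{equation}
Given a set $S$ of vertices of in-degree zero, a vertex set $B$ is \emph{linked} if there are $|B|$ vertex-disjoint paths from $S$ to $B$. Paths of length zero are allowed.

We use the model of \cite{Zhang,GFZ}. A network $G=(V,E)$ is a finite acyclic directed graph with unit capacity channels, which may be parallel. It has a source node $s$ without incoming channels and a set $T$ of $N$ sink nodes without outgoing channels. The sets of incoming and outgoing channels of a node $i$ are $In(i)$ and $Out(i)$. The minimum cut capacity between $s$ and $t\in T$ is $C_t$, the information rate satisfies $1\leq w\leq\min_tC_t$, and $\delta_t=C_t-w$. The \emph{line graph} of $G$ has vertex set $E$ and an arc $(d,e)$ whenever $head(d)=tail(e)$.

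A linear code over a finite field $\mF$ of order $q$ consists of a $w\times|Out(s)|$ matrix $A$ and local encoding coefficients $k_{d,e}$, which we regard as weights on the line graph. Put
\[
row_t(e)=(P(e,b):b\in In(t)),
\]
and let $M_t$ be the matrix with rows $row_t(e)$, $e\in Out(s)$. If the message is $\mathbf{x}\in\mF^w$ and the error $z_e$ is added on channel $e$, then $t$ receives $\mathbf{x}AM_t+\sum_e z_e\,row_t(e)$. The \emph{message space} $\Phi(t)$ is the row space of $AM_t$. The \emph{error space} $\Delta(t,\rho)$ of an error pattern $\rho\subseteq E$ is spanned by $row_t(e)$, $e\in\rho$.

\begin{defn}[{\cite{Zhang}, \cite[Proposition 2]{GFZ}}]
A code is \emph{regular} if $\dim\Phi(t)=w$ for all $t\in T$. Its minimum distance at $t$ is then
\[
d_{\min}^{(t)}=\min\{|\rho|:\Phi(t)\cap\Delta(t,\rho)\neq\{0\}\}.
\]
\end{defn}

The refined Singleton bound states that $d_{\min}^{(t)}\leq\delta_t+1$ \cite[Theorem 2]{GFZ}. A regular code is a \emph{network MDS code} if equality holds for all $t$.

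We say that $\rho$ \emph{separates} an error pattern $\xi$ from $t$ if every path that begins with a channel of $\xi$ and ends at $t$ contains a channel of $\rho$. Splitting each path at its first channel in $\rho$ shows that then $\Delta(t,\xi)\subseteq\Delta(t,\rho)$.

\begin{defn}
For $0\leq\beta\leq\delta_t$, let $\alpha_t(\beta)$ be the least size of a family of patterns of size $\beta$ such that every pattern of size $\beta$ is separated from $t$ by a member of the family.
\end{defn}

\begin{remark}\label{rem_alpha}
We have $\alpha_t(\beta)\leq|\mA_t(\beta)|\leq|R_t(\beta)|$. Indeed, $R_t(\beta)$ consists of the patterns of size $\beta$ that no smaller pattern separates from $t$. Such a pattern lies in $\mA_t(\beta)$ if it is, among its minimum separating patterns, the one closest to $t$. Given $\xi$ of size $\beta$, add channels of $Out(s)$ to it one at a time until its minimum separating patterns have size $\beta$. The one closest to $t$ lies in $\mA_t(\beta)$ and separates $\xi$ from $t$.
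\end{remark}

The next fact is standard. We recall the constructive proof from \cite{Jaggi}.

\begin{lemma}\label{lem_avoid}
Given at most $q$ proper subspaces of a finite-dimensional space over $\mF$, some vector lies in none of them.
\end{lemma}
\begin{IEEEproof}
Take a nonzero linear functional $\lambda_i$ vanishing on the $i$th subspace. Suppose that $\lambda_i(u)\neq0$ for $i<j$ and $\lambda_j(u)=0$. Choose $u'$ with $\lambda_j(u')\neq0$. Each $i<j$ excludes one value of $\theta$ through $\lambda_i(\theta u+u')=0$. As $j-1<q$, some $\theta u+u'$ is annihilated by none of $\lambda_1,\dots,\lambda_j$. The lemma follows by induction.
\end{IEEEproof}

\section{The Number of Mergings in Minimal Networks}

In this section, $D$ is a finite acyclic digraph without parallel arcs, $S$ is a set of vertices of in-degree zero, and $B_1,\dots,B_N$ are linked sets. An arc is \emph{critical for $t$} if $B_t$ is no longer linked after the arc is deleted. The \emph{number of mergings} of $D$ is
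\[
\mu(D)=\sum_v\max\{\deg^-(v)-1,0\}.
\]

Assume for the moment that $|B_t|=h$ for all $t$. Give each arc an indeterminate weight, and give each $\sigma\in S$ a vector $f_\sigma$ of $h$ further indeterminates. Let $K$ be the field of rational functions over $\mathbb{Q}$ in all of them. For $v\notin S$, define $f_v=\sum_{(u,v)\in D}k_{u,v}f_u\in K^h$.

The vectors $f_b$, $b\in B_t$, form a basis of $K^h$. To see this, take $h$ disjoint paths from $S$ to $B_t$, specialize their weights to $1$ and all other weights to $0$, and give their initial vertices the unit vectors. The determinant becomes $\pm1$. Consequently, for each vertex $x$ there is a unique linear functional $g_x^t$ on $K^h$ with
\[
g_x^t(f_b)=P(x,b)\qquad\text{for all }b\in B_t.
\]
One may think of $g_x^t$ as the message that $B_t$ cannot distinguish from a unit error at $x$.

\begin{lemma}\label{lem_local}
Let $v$ have exactly two in-neighbors $d$ and $d'$, and let $(d,v)$ be critical for $t$. Then there is a vertex set $X$ with the following properties.
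\begin{enumerate}
\item $g_v^t(f_d)\neq0$ and $g_v^t(f_{d'})=0$.
\item If $x\in X$ is not reachable from $v$, then $g_v^t(f_u)=0$ for every in-neighbor $u$ of $x$.
\item If $x\notin X$, then $g_x^t(f_u)=P(x,u)$ for $u\in\{d,d'\}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By Menger's theorem, some set $Z$ of at most $h-1$ vertices meets every path from $S$ to $B_t$ that avoids the arc $(d,v)$. Delete $Z$ and this arc, and let $X$ be the set of remaining vertices from which $B_t$ can be reached. Put $Y=X\cup Z$. Then $X\cap S=\emptyset$ and $B_t\subseteq Y$. Every arc of $D$ with head in $X$, other than $(d,v)$, has its tail in $Y$. One of the $h$ disjoint paths from $S$ to $B_t$ misses $Z$, so it uses $(d,v)$. Hence $v\in X$ and $d'\in Y$.

Let $W$ be the space of functions $y:Y\to K$ such that
\[
y(u)=\sum_{(u',u)\in D}k_{u',u}\,y(u')\qquad\text{for all }u\in X\setminus\{v\}.
\]
Such a function is determined by its values on $Z\cup\{v\}$, so $\dim W\leq h$. For every functional $g$ on $K^h$, the function $u\mapsto g(f_u)$ lies in $W$, and its values on $B_t$ can be prescribed arbitrarily. Thus the restriction map $W\to K^{B_t}$ is surjective, and therefore injective.

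If $x\notin X$ or $x=v$, then $u\mapsto P(x,u)$ lies in $W$ by (\ref{eq_rec}). It agrees with $u\mapsto g_x^t(f_u)$ on $B_t$. Hence, for these $x$,
\begin{equation}\label{eq_key}
g_x^t(f_u)=P(x,u)\qquad\text{for all }u\in Y.
\end{equation}
Taking $x=v$ gives $g_v^t(f_{d'})=0$ and $g_v^t(f_v)=1$. So $k_{d,v}\,g_v^t(f_d)=1$, which proves 1). In 2), the vertex $u$ lies in $Y$ and is not reachable from $v$, so $g_v^t(f_u)=P(v,u)=0$. In 3), equation (\ref{eq_key}) holds for $u=d'$ and for $u=v$. Since $x\neq v$, both sides satisfy the same recursion at $v$. As $k_{d,v}\neq0$, they also agree for $u=d$.
\end{IEEEproof}

\begin{thm}\label{thm_merge}
Suppose that $|B_t|\leq h$ for all $t$ and that every arc of $D$ is critical for some $t$. Then
\[
\mu(D)\leq(N-1)h\binom h2 .
\]
\end{thm}
\begin{IEEEproof}
By adding new isolated vertices to both $S$ and $B_t$, we may assume $|B_t|=h$. We may also assume that all in-degrees are at most two. For if $\deg^-(v)\geq3$, replace two arcs $(d,v),(d',v)$ by $(d,u),(d',u),(u,v)$, where $u$ is a new vertex. Systems of disjoint paths from $S$ to $B_t$ in the old and the new graph correspond bijectively. So every arc is still critical for some $t$, and $\mu(D)$ is unchanged.

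Now $\mu(D)$ is the number of vertices of in-degree two. To such a vertex $x$, with in-neighbors $d_x$ and $d_x'$, assign the tensor
\[
\tau_x=(f_{d_x}\wedge f_{d_x'})\otimes(g_x^1-g_x^N,\dots,g_x^{N-1}-g_x^N).
\]
These tensors lie in a space of dimension $\binom h2(N-1)h$, so it suffices to show that they are linearly independent.

Fix $v$ of in-degree two. Let $(d_v,v)$ be critical for $t$, let $(d_v',v)$ be critical for $t'$, and let $X$ and $X'$ be the corresponding sets from Lemma~\ref{lem_local}. There is a linear functional $\varphi_v$ on the tensor space such that, for all $x$,
\[
\varphi_v(\tau_x)=
\begin{vmatrix}
g_v^{t}(f_{d_x})&g_v^{t}(f_{d_x'})\\[2pt]
g_v^{t'}(f_{d_x})&g_v^{t'}(f_{d_x'})
\end{vmatrix}
\cdot\big(g_x^{t}-g_x^{t'}\big)(f_{d_v}).
\]
Indeed, the determinant is linear in the first tensor factor, and the other term is linear in the second.

Let $x=v$. By property 1), the matrix is diagonal with nonzero diagonal entries, and the other term equals $g_v^t(f_{d_v})\neq0$. Hence $\varphi_v(\tau_v)\neq0$.

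Let $x$ precede $v$ in a fixed topological order. If $x\in X$, the first row of the matrix vanishes by property 2). If $x\in X'$, the second row vanishes. Otherwise, property 3) gives
\[
g_x^t(f_{d_v})=P(x,d_v)=g_x^{t'}(f_{d_v}).
\]
In each case $\varphi_v(\tau_x)=0$. Therefore the matrix $(\varphi_v(\tau_x))_{v,x}$ is triangular with nonzero diagonal, and the tensors are linearly independent.
\end{IEEEproof}

\section{The Required Field Size and The Constructive Algorithm}

Let integers $0\leq\beta_t\leq\delta_t$ be given, and put
\[
c_t=w+\beta_t,\qquad h=\max_{t\in T}c_t,\qquad \mu^*=(N-1)h\binom h2 .
\]
For each $t$, choose $c_t$ channel-disjoint paths from $s$ to $t$, and let $B_t\subseteq In(t)$ be the set of their last channels. In the line graph, with $S=Out(s)$, every $B_t$ is linked. Delete arcs as long as this remains true, and call the resulting digraph $D$. Theorem~\ref{thm_merge} gives $\mu(D)\leq\mu^*$.

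All local encoding coefficients outside $D$ are set to zero. We write $M_t'$, $row_t'(e)$ and $\Delta'(t,\rho)$ for the restrictions of $M_t$, $row_t(e)$ and $\Delta(t,\rho)$ to the coordinates in $B_t$. The first lemma is the greedy construction of \cite{Jaggi}.

\begin{lemma}\label{lem_inner}
If $q\geq N$, the coefficients on $D$ can be chosen so that $M_t'$ has rank $c_t$ for every $t$.
\end{lemma}
\begin{IEEEproof}
Put $f_e=(P(\sigma,e):\sigma\in S)$, and fix for each $t$ a system of $c_t$ disjoint paths from $S$ to $B_t$ in $D$. Process the channels outside $S$ in topological order. For each $t$, we keep linearly independent the vectors $f_d$ of the last processed channels on its paths. Initially these are distinct unit vectors.

The vector $f_e$ may be any element of the span $U$ of the vectors of the in-neighbors of $e$ in $D$. If $e$ follows $d$ on a path of $t$, then $f_e$ must avoid the span of the other $c_t-1$ vectors kept for $t$. This span does not contain $f_d\in U$, so it meets $U$ in a proper subspace. Lemma~\ref{lem_avoid} provides a suitable $f_e$. At the end, the vectors kept for $t$ are the columns of $M_t'$.
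\end{IEEEproof}

\begin{lemma}\label{lem_few}
For each $t$ there is a set $J_t$ with $B_t\subseteq J_t\subseteq E$ and $|J_t|\leq c_t+\mu^*$ such that every $row_t'(e)$ is a scalar multiple of some $row_t'(j)$, $j\in J_t$.
\end{lemma}
\begin{IEEEproof}
Let $D_t$ be the subgraph of $D$ induced on the vertices from which $B_t$ can be reached. Outside $D_t$ we have $row_t'(e)=0$. Let $J_t$ consist of $B_t$ and the vertices of out-degree at least two in $D_t$. Any other vertex $e$ of $D_t$ has a unique out-neighbor $e'$ in $D_t$, and $row_t'(e)=k_{e,e'}\,row_t'(e')$. Following such arcs leads to $J_t$.

It remains to count. In $D_t$ we have
\[
\sum_v(\deg^+(v)-1)=\sum_v(\deg^-(v)-1).
\]
Exactly $c_t$ vertices have out-degree zero, namely those of $B_t$, and at least $c_t$ vertices have in-degree zero. So the left side is at least $|J_t\setminus B_t|-c_t$, and the right side is at most $\mu(D)-c_t$. Hence $|J_t\setminus B_t|\leq\mu^*$.
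\end{IEEEproof}

\begin{thm}\label{thm_main}
Let $\mF$ be any finite field with
\begin{equation}\label{eq_main}
|\mF|\geq\sum_{t\in T}\min\left\{\alpha_t(\beta_t),\binom{w+\beta_t+\mu^*}{\beta_t}\right\}.
\end{equation}
Then there is a regular linear code over $\mF$ with $d_{\min}^{(t)}\geq\beta_t+1$ for all $t\in T$. In this code, at most $\mu^*$ channels outside $Out(s)$ combine two or more incoming symbols.
\end{thm}
\begin{IEEEproof}
Every term in (\ref{eq_main}) is at least one, so $q\geq N$. Choose the local encoding coefficients by Lemma~\ref{lem_inner}. The last assertion follows from $\mu(D)\leq\mu^*$.

For each $t$, let $\Pi_t$ be the smaller of two families: a family attaining $\alpha_t(\beta_t)$, and the family of all $\beta_t$-subsets of $J_t$. In both cases, for every $\xi\subseteq E$ with $|\xi|\leq\beta_t$ there is a $\rho\in\Pi_t$ with $\Delta'(t,\xi)\subseteq\Delta'(t,\rho)$. By (\ref{eq_main}) and Lemma~\ref{lem_few}, $\sum_t|\Pi_t|\leq q$.

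For $t\in T$ and $\rho\in\Pi_t$, define
\[
W_{t,\rho}=\{u\in\mF^{S}:uM_t'\in\Delta'(t,\rho)\}.
\]
Since $M_t'$ has rank $c_t$, this subspace has codimension at least $c_t-\beta_t=w$. Using Lemma~\ref{lem_avoid}, choose the rows $a_1,\dots,a_w$ of $A$ in turn so that, for all $t$ and $\rho\in\Pi_t$,
\begin{equation}\label{eq_rows}
a_i\notin W_{t,\rho}+\langle a_1,\dots,a_{i-1}\rangle .
\end{equation}
Then $\mathbf{x}A\notin W_{t,\rho}$ whenever $\mathbf{x}\neq0$. It follows that $\mathbf{x}AM_t\notin\Delta(t,\xi)$ for all $\mathbf{x}\neq0$ and all $\xi$ with $|\xi|\leq\beta_t$. The case $\xi=\emptyset$ shows that the code is regular, and the other cases give $d_{\min}^{(t)}\geq\beta_t+1$.
\end{IEEEproof}

By Remark~\ref{rem_alpha}, Theorem~\ref{thm_main} contains the bounds of \cite{GFZ} and \cite{GY}. Its two extreme cases are the following.

\begin{cor}\label{cor_mds}
Let $C=\max_tC_t$ and $\delta=C-w$. A network MDS code exists over every field with
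\[
|\mF|\geq N\binom{C+(N-1)C\binom C2}{\delta},
\]
and in particular whenever $|\mF|\geq N^{\delta+1}C^{3\delta}/(2^\delta\delta!)$.
\end{cor}
\begin{IEEEproof}
Take $\beta_t=\delta_t$, and note that $\binom{w+\beta+\mu^*}{\beta}$ increases with $\beta$. For $\delta=0$ both bounds equal $N$. For $\delta\geq1$ we have $C\geq2$, so $C+(N-1)C\binom C2\leq NC^3/2$.
\end{IEEEproof}

\begin{cor}
Over every field with at least $N$ elements, error-free multicast at rate $h\leq\min_tC_t$ is possible with at most $(N-1)h\binom h2$ encoding nodes other than the source node.
\end{cor}
\begin{IEEEproof}
Take $w=h$ and $\beta_t=0$. A channel with one in-neighbor in $D$ can be given the coefficient $1$ in Lemma~\ref{lem_inner}, so it only forwards.
\end{IEEEproof}

The proofs yield the following deterministic algorithm for the codes of Corollary~\ref{cor_mds}.
\begin{enumerate}
\item Choose the sets $B_t$. Scan the arcs of the line graph once, and delete an arc whenever all $B_t$ remain linked.
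\item Choose the local encoding coefficients as in Lemma~\ref{lem_inner}, and find the sets $J_t$.
\item Let $\Pi_t$ consist of the $\delta_t$-subsets of $J_t$, and choose the rows of $A$ by (\ref{eq_rows}).
\end{enumerate}
Step 1 needs $N$ maximum flow computations per arc. By the proof of Lemma~\ref{lem_avoid}, the number of field operations in Steps 2 and 3 is polynomial in $|E|$ and $\sum_t|\Pi_t|$.

\begin{eg}
Let $N=100$, $w=8$ and $C_t=10$ for all $t$, so that an MDS code corrects one error. Then $\mu^*=44550$, and $100\binom{44560}{2}<10^{11}$ field elements suffice on every such network. With the bound $C^3N^2$ of \cite{LSB} in place of $\mu^*$, the same count exceeds $5\cdot10^{15}$. The rank-metric construction needs $101^{10}>10^{20}$ elements. The bound of \cite{GY} is at least $\sum_t\binom{|In(t)|}{2}$ \cite[Corollary 12]{GY}, which is unbounded on this class of networks.
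\end{eg}

\begin{remark}
Corollary~\ref{cor_mds} gives a smaller field than the rank-metric construction as soon as $N^{w-1}>C^{3\delta}/(2^\delta\delta!)$. For $w=1$, or for few sink nodes and large $\delta$, that construction can remain better on the fields to which it applies.
\end{remark}

\section{Lower Bounds on The Required Field Size}

Fix $w,\delta\geq1$ and put $C=w+\delta$. Let $D$ be an acyclic digraph, $S$ its set of vertices of in-degree zero, and $\mB$ a list of linked sets, each of size at most $C$. The network $G(D,\mB)$ is built as follows.
\begin{itemize}
\item Each vertex $x$ gives a channel $e_x$ from a node $x^-$ to a node $x^+$, where $x^-=s$ for $x\in S$.
\item Each arc $(x,y)$ gives a channel from $x^+$ to $y^-$.
\item Each $B\in\mB$ gives a sink node. It has one channel from $b^+$ for each $b\in B$, and $C-|B|$ \emph{direct} channels from $s$.
\end{itemize}
Every sink node has minimum cut capacity $C$. A linear code on this network induces weights on $D$: the weight of $(x,y)$ is the product of the two local encoding coefficients between $e_x$ and $e_y$. In this section, $P$ refers to these weights, and $f_x=(P(\sigma,x):\sigma\in S)$.

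\begin{lemma}\label{lem_force}
Suppose that the code is a network MDS code of rate $w$, and let $B\in\mB$.
\begin{enumerate}
\item The vectors $f_b$, $b\in B$, are linearly independent.
\item If $|B|\leq\delta+1$, then some $c\in\mF^B$ is not a linear combination of $|B|-1$ or fewer of the vectors $r(x)=(P(x,b):b\in B)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $t$ be the sink node of $B$. Let $\theta_b$ be the coefficient from $e_b$ to the channel joining $b^+$ to $t$.

1) Let $M_t$ have rank $\varrho$. Its row space contains $\Phi(t)$, so the span of any $\varrho-w+1$ independent rows meets $\Phi(t)$ nontrivially. Thus $\delta+1\leq\varrho-w+1$, that is, $\varrho=C$. So the columns of $M_t$ are independent. The column belonging to $b$ is $\theta_bf_b$, padded with zeros. Hence $\theta_b\neq0$ and the $f_b$ are independent.

2) There are $C-|B|\geq w-1$ direct channels into $t$. Choose a nonzero $\phi\in\Phi(t)$ that vanishes on $w-1$ of them, and put $c_b=\phi_b/\theta_b$. Suppose that $c$ is a combination of at most $|B|-1$ vectors $r(x)$. The corresponding channels $e_x$ and the other $\delta+1-|B|$ direct channels then form a pattern of size at most $\delta$ whose error space contains $\phi$. This contradicts $d_{\min}^{(t)}=\delta+1$.
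\end{IEEEproof}

Suppose that $v$ has exactly two in-neighbors $d,d'$ and that $\{d,d'\}$ is linked. Then $\{v,d\}$ and $\{v,d'\}$ are linked, and we call them the \emph{tests at $v$}. If both belong to $\mB$, then $f_v=k_{d,v}f_d+k_{d',v}f_{d'}$ and Lemma~\ref{lem_force} show that $k_{d,v}$, $k_{d',v}$, $f_d$ and $f_{d'}$ are nonzero in every MDS code.

\begin{thm}\label{thm_lower}
Let $\ell,n,w\geq1$ and $\delta+1\geq(\ell+1)^2$. There is a network with
\[
N=1+\tfrac12\ell(\ell+1)(n+1)(n+4)
\]
sink nodes, all with $C_t=w+\delta$, on which every network MDS code of rate $w$ satisfies $q\geq n^\ell/(\ell+1)$.
\end{thm}
\begin{IEEEproof}
The digraph $D$ consists of vertices $u_1,\dots,u_\ell$ and $\ell+1$ disjoint \emph{groups}. Each group contains
\begin{itemize}
\item a path $a_0\to a_1\to\dots\to a_{\ell n}$;
\item for $1\leq j\leq\ell$, a path $b_{j,1}\to\dots\to b_{j,n}\to b_j^*$;
\item the arcs $b_{j,i}\to a_{(j-1)n+i}$ for $1\leq j\leq\ell$, $1\leq i\leq n$.
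\end{itemize}
In addition, $u_j$ has an arc to the vertex $b_j^*$ of every group. The list $\mB$ consists of
\begin{itemize}
\item the set $B^*$ of the $(\ell+1)^2$ last vertices of the paths;
\item the two tests at each vertex of in-degree two, of which there are $\ell(n+1)$ in each group;
\item in each group, the sets $\{a_{(j-1)n+i},a_{(j-1)n+i'}\}$ for $1\leq j\leq\ell$ and $0\leq i<i'\leq n$.
\end{itemize}
A set of the last kind is linked, because its second vertex can be reached through $b_{j,i'}$. The other sets are linked along the given paths. The list has the stated length $N$.

Consider an MDS code on $G(D,\mB)$. The tests show that the arcs entering vertices of in-degree two have nonzero weights and that $f_{b_{j,n}}\neq0$. Thus all weights are nonzero. Replacing each $k_{x,y}$ by $k_{x,y}\eta_y/\eta_x$, with nonzero scalars $\eta_x$, preserves the conclusions of Lemma~\ref{lem_force}. So we may assume that the arcs of the given paths have weight $1$.

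Fix a group. Let $\be_0,\be_1,\dots,\be_\ell$ be the unit vectors of $\mF^{B^*}$ belonging to $a_{\ell n},b_1^*,\dots,b_\ell^*$. Let $s_{j,i}$ be the sum of the weights of the arcs $b_{j,i'}\to a_{(j-1)n+i'}$ over $i\leq i'\leq n$, and put $s_{j,n+1}=0$. With $r$ defined for $B^*$, we have
\[
r(b_j^*)=\be_j,\qquad r(b_{j,i})=\be_j+s_{j,i}\be_0 .
\]
Moreover, for $0\leq i<i'\leq n$,
\[
f_{a_{(j-1)n+i'}}-f_{a_{(j-1)n+i}}=(s_{j,i+1}-s_{j,i'+1})f_{b_{j,1}} .
\]
The left side is nonzero by Lemma~\ref{lem_force}. Hence $s_{j,1},\dots,s_{j,n}$ are distinct and nonzero.

Assume that $(\ell+1)q<n^\ell$, and let $c\in\mF^{B^*}$ be arbitrary. Choose $z\in\mF^\ell$ uniformly at random and put
\[
c'=c+\sum_{j=1}^{\ell}z_j\,r(u_j).
\]
In each group, $r(u_j)$ restricts to a nonzero multiple of $\be_j$. So the block of $c'$ in a given group is $c_0\be_0+\sum_jy_j\be_j$, where $c_0$ is fixed and $y$ is uniform in $\mF^\ell$. Call the group \emph{good} if this block is a combination of $\ell$ vectors $r(x)$ with $x$ in the group.

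If $c_0=0$, the group is always good. Otherwise, consider the $n^\ell$ affine hyperplanes
\[
\sum_{j=1}^{\ell}s_{j,i_j}y_j=c_0,\qquad 1\leq i_1,\dots,i_\ell\leq n .
\]
If $y$ lies on one of them, the block equals $\sum_jy_j\,r(b_{j,i_j})$, and the group is good. The hyperplanes are distinct because $c_0\neq0$, so any two of them contain $y$ simultaneously with probability at most $q^{-2}$. The number of hyperplanes containing $y$ therefore has mean $n^\ell/q$ and variance at most $n^\ell/q$. By Chebyshev's inequality, the group fails to be good with probability at most $q/n^\ell<1/(\ell+1)$.

Hence some $z$ makes all $\ell+1$ groups good. Then $c$ is a combination of $\ell+(\ell+1)\ell=|B^*|-1$ vectors $r(x)$. Since $c$ was arbitrary, this contradicts Lemma~\ref{lem_force}.
\end{IEEEproof}

In small characteristic, the field size can be forced to grow exponentially in $\delta$. We use Olson's theorem \cite{Olson}: every sequence of more than $m(p-1)$ elements of $(\mathbb{Z}/p\mathbb{Z})^m$, with $p$ prime, has a nonempty subsequence with sum zero. For $p=2$ this is just linear dependence.

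\begin{thm}\label{thm_char}
Let $n,w\geq1$ and $\delta+1\geq2n$. There is a network with $4n^2+1$ sink nodes, all with $C_t=w+\delta$, on which a network MDS code of rate $w$ over a field of order $p^m$ can exist only if $m\geq n/(2(p-1))$.
\end{thm}
\begin{IEEEproof}
Let $L$ and $R$ be disjoint sets of size $n$. For each $u\in L\cup R$, take a path with $n+1$ vertices and last vertex $b_u$. For each $u\in L$ and $v\in R$, add a vertex $x_{uv}=x_{vu}$ with one arc to the path of $u$ and one arc to the path of $v$. Place these arcs so that every non-initial vertex of a path receives exactly one. Let $\mB$ consist of $B^*=\{b_u:u\in L\cup R\}$ and the tests at the $2n^2$ vertices of in-degree two.

In an MDS code all weights are nonzero. Thus $r(b_u)$ is the unit vector $\be_u$, and $r(x_{uv})$ has support $\{u,v\}$. Let $c$ be the vector given by Lemma~\ref{lem_force} for $B^*$. It has no zero coordinate, since otherwise $2n-1$ unit vectors would span it. After scaling the coordinates, we may assume $c=(1,\dots,1)$. For $u$ and $v$ on opposite sides, define $\gamma_{uv}\neq0$ by requiring $r(x_{uv})$ to be proportional to $\gamma_{uv}\be_u-\be_v$. Then $\gamma_{uv}\gamma_{vu}=1$.

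Call the ordered pair $(u,v)$ \emph{good} if $v$ belongs to a set $I$, on the side opposite to $u$, with $\sum_{z\in I}\gamma_{uz}=0$. By Olson's theorem, for each $u$ at most $m(p-1)$ pairs $(u,v)$ are not good. Suppose that $m<n/(2(p-1))$. Then at most $2nm(p-1)<n^2$ ordered pairs are not good. So there are $u\in L$ and $v\in R$ with both $(u,v)$ and $(v,u)$ good. Choose $I\subseteq R$ and $I'\subseteq L$ with $v\in I$, $u\in I'$, and
\[
\sum_{z\in I}\gamma_{uz}=0,\qquad\sum_{y\in I'}\gamma_{vy}=0 .
\]
Define a linear functional $\lambda$ by
\[
\lambda(\be_z)=\gamma_{uz}\ \ (z\in I),\qquad\lambda(\be_y)=\gamma_{uv}\gamma_{vy}\ \ (y\in I'),
\]
and $\lambda(\be_x)=0$ for $x\notin I\cup I'$. Then $\lambda(c)=0$, $\lambda(\be_u)=1$ and $\lambda(\be_v)=\gamma_{uv}$.

Consider the vectors $r(x_{uz})$ for $z\in I$, $r(x_{vy})$ for $y\in I'\setminus\{u\}$, and $r(b_x)$ for $x\notin I\cup I'$. There are $2n-1$ of them, and $\lambda$ annihilates them all. A functional that annihilates them is determined by its value at $\be_u$, so they span $\ker\lambda$. But $c\in\ker\lambda$, contrary to the choice of $c$.
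\end{IEEEproof}

We can now compare the upper and lower bounds. Let $Q(N,w,\delta)$ be the least integer with the following property: every field of at least this size admits a network MDS code of rate $w$ on every network with at most $N$ sink nodes and $w\leq C_t\leq C=w+\delta$. Let $\epsilon(\delta)$ be the least exponent such that $Q(N,w,\delta)\leq(NC)^{\epsilon(\delta)}$ for all $N$ and $w$.

\begin{cor}\label{cor_compare}
For fixed $w\geq1$ and $\delta\geq3$, with $\ell=\lfloor\sqrt{\delta+1}\rfloor-1$,
\[
Q(N,w,\delta)=\Omega(N^{\ell/2}),\qquad Q(N,w,\delta)=O(N^{\delta+1}).
\]
Moreover, for every $\delta\geq1$,
\[
\frac{\delta/4-1}{3\log_2(\delta+2)}\leq\epsilon(\delta)\leq3\delta .
\]
\end{cor}
\begin{IEEEproof}
The upper bounds follow from Corollary~\ref{cor_mds}. For the first lower bound, use Theorem~\ref{thm_lower} with $n=\Theta(\sqrt N)$ and the largest power of two below $n^\ell/(\ell+1)$.

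For the second we may assume $\delta>4$. Use Theorem~\ref{thm_char} with $w=1$ and $n=\lceil\delta/2\rceil$, so that $NC\leq(\delta+2)^3$. No MDS code exists over the field of order $2^m$ with $m=\lceil n/2\rceil-1$, and $m\geq\delta/4-1$.
\end{IEEEproof}

\begin{remark}
For fixed $w$, $\ell$ and $\delta$, the networks of Theorem~\ref{thm_lower} have $O(n^2)$ channels. Since $\ell$ is arbitrary, no polynomial in $|E|$ bounds the required field size, in any characteristic. For $\delta\geq15$ the required size is superlinear in $N$. In particular, the number $\sum_t\binom{C_t}{\delta_t}$ of error patterns in one minimum cut per sink node is not a sufficient field size.
\end{remark}

\section{Conclusions}

We have shown that a minimal acyclic multicast network has $O(C^3N)$ mergings. As a consequence, network MDS codes exist over every field with at least $N^{\delta+1}C^{3\delta}/(2^\delta\delta!)$ elements, whatever the topology, and they can be constructed deterministically. The lower bounds show that the exponent has to grow with $\delta$, and they determine the best exponent of $NC$ up to a factor $O(\log\delta)$.

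Two gaps remain. For fixed $C$, the exponent of $N$ lies between about $\sqrt\delta/2$ and $\delta+1$. We expect it to be linear in $\delta$, but we have not proved this. For the encoding complexity, the order in $N$ is now known, while the order in the rate $h$ still lies between $h^2$ and $h^3$.

\end{document}
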